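\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakd}{\mathfrak d}
\newcommand{\cphiT}{{}^{c\phi}T}
\newcommand{\Cdot}{\dot C^\infty}
\newcommand{\spl}{\mathrm{split}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}

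\begin{document}

\title[The Laplacian on multiply fibred cusps]{Fredholm Theory and Regularity for the Laplacian on Manifolds with Multiply Fibred Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gauss-Bonnet and Hodge Laplace operators on manifolds whose ends are towers of fibrations collapsing at arbitrary exponential rates, a class which contains the general $\QQ$-rank 1 locally symmetric end. We determine exactly the weights for which these operators are Fredholm, construct parametrices, and prove that solutions are polyhomogeneous. Grieser and Hunsicker obtained Fredholm and regularity theorems for a single Riemannian fibration, under a commutation condition in the case of the Laplacian. We need no commutation condition, no submersion condition and no curvature bound. In this generality the fibre harmonic forms are replaced by a page of a spectral sequence, selected by the rates and equipped with a homogenised metric. For a single Riemannian fibration we find the domain of the Laplacian explicitly, and show that it is the split Sobolev space exactly when the commutation condition holds.
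\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near infinity, a locally symmetric space of $\QQ$-rank 1 fibres over a cylinder, and the fibres collapse exponentially at one or two rates. It is natural to ask how much of the analysis of its Laplacian depends only on this geometry, and not on the group structure. The first questions are on which weighted spaces the Laplacian is Fredholm, and whether harmonic forms have asymptotic expansions. In this paper we answer both questions for ends with any number of rates.

Let $M$ be a compact manifold whose boundary is the top of a tower of fibre bundles of closed manifolds,
\[
\partial M=Y=Y_r\xrightarrow{\phi_r}Y_{r-1}\longrightarrow\cdots\xrightarrow{\phi_1}Y_0=B,
\]
and fix real numbers $0=a_0<a_1<\dots<a_r$. We take $Y$ connected to simplify the notation. In general each component may carry its own data. Fix a collar $U=[0,1)_x\times Y$, extend $x$ to a positive function on the interior of $M$, and put $t=-\log x$. Let $T_0=T^*B$, and let $T_j$ be a complement of $\phi_j^*T^*Y_{j-1}$ in $T^*Y_j$, so that $T^*Y=T_0\oplus\dots\oplus T_r$. The rescaled cotangent bundle $\cphiT^*M$ is spanned over $U$ by $dx/x$ and the $x^{a_j}T_j$.

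We call a section of a bundle over $M$ \emph{admissible} if it is polyhomogeneous and continuous up to the boundary. A \emph{cusp metric} is any admissible metric on $\cphiT M$ which is positive definite up to the boundary. The basic example is
\begin{equation}\label{eq:model}
g=\frac{dx^2}{x^2}+g_0+x^{2a_1}g_1+\dots+x^{2a_r}g_r,\qquad 0<g_j\in C^\infty(Y;S^2T_j),
\end{equation}
but cross terms such as $\frac{dx}x\,x^{a_j}\theta$, $\theta\in T_j$, are allowed. The ends of $\QQ$-rank 1 quotients by neat arithmetic groups have the form \eqref{eq:model} with $r=1$, or with $r=2$ and $a_2=2a_1$, see \cite{Bo,WM}.

Forms may take values in a flat bundle $E$, trivialised along the collar by parallel transport. We suppose given a splitting $E|_Y=\bigoplus_{w\in\RR}E_w$ in which each $\bigoplus_{w'\le w}E_{w'}$ is a flat subbundle. The Hermitian metric of $E$ is to be admissible and positive definite up to the boundary on the rescaled bundle spanned by the $x^wE_w$. The reader may take $E=E_0=\mathbb C$ throughout. We study the operators $D_M=d+d^*$ and $\Delta_M=D_M^2$.

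The closest earlier work is that of Grieser and Hunsicker \cite{GH2}, which builds on \cite{MM2,Va,HHM,GH1}. They treat \eqref{eq:model} when $r=1$, $a_1$ is an integer and $\phi_1$ is a Riemannian submersion. They prove that $D_M$ is Fredholm on weighted ``split'' Sobolev spaces, away from a discrete set of weights, and that elements of its kernel are polyhomogeneous. They prove the same for $\Delta_M$ provided that $[D_B,\Pi]=0$, where $D_B$ is the horizontal Gauss-Bonnet operator and $\Pi$ is the projection onto fibre harmonic forms. A related condition occurs in \cite{JM}. Double fibrations are deferred in \cite{GH2} to a sequel, which as far as we know has not appeared.

The theory for one fibration has since been developed in \cite{ARS,GTV,KR,MR}, among others, and is surveyed in \cite{GSV}. Kottke and Rochon \cite{KR} reach the Laplacian by composing first order operators, and we shall do the same. For two fibrations, the locally symmetric case can be studied by harmonic analysis \cite{WM}. Mazzeo and Zhu \cite{MZ} have constructed parametrices for Tian-Yau metrics, whose models are conformal to \eqref{eq:model} with $B$ a point and $(a_1,a_2)=(1,2)$. We know of no earlier Fredholm or regularity theorem for these operators that covers general towers, general rates or general cusp metrics.

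Our theorems are stated in terms of a boundary operator, which we now describe. Give $dt$ the \emph{weight} $0$, $T_j$ the weight $a_j$ and $E_w$ the weight $w$, and let weights add under products. Let $W$ be multiplication by the weight, and put $\rho=\frac12\sum_j a_j\operatorname{rank}T_j$. Over $U$ we write forms as
\begin{equation}\label{eq:rescale}
\omega=x^{W-\rho}u,\qquad u\ \text{ a section of }\ \EE=\Lambda(\RR\,dt\oplus T^*Y)\otimes E,
\end{equation}
and we identify $\omega$ with $u$. The norm of the Riemannian $L^2$ space is then equivalent to the $L^2$ norm of $u$ on the cylinder $\RR_t\times Y$, and it has a boundary value, which is a norm on $L^2(Y;\EE)$.

For $\omega\in\Omega(Y;E)$ let $\omega_w$ be the component of weight $w$. Let $\Omega_{\le w}$ and $\Omega_{<w}$ consist of the forms whose components have weights $\le w$ and $<w$, respectively. Put
\begin{equation}\label{eq:ZB}
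\calZ=\bigoplus_w\{\omega_w:\ \omega,\,d_Y\omega\in\Omega_{\le w}\},\qquad
\calB=\bigoplus_w\{(d_Y\eta)_w:\ \eta\in\Omega_{<w},\ d_Y\eta\in\Omega_{\le w}\}.
\end{equation}
We shall prove that $\calZ/\calB\cong\Omega(B;\calK)$ for a bundle $\calK\to B$ of finite rank, and that $\frakd[\omega_w]=[(d_Y\omega)_w]$ makes this an elliptic complex. Let $J$ send a class $[\alpha]+dt\wedge[\beta]$ to its representative of least norm in $L^2(Y;\EE)$. On $V=\RR_t\times B$ there is a translation invariant metric on $\Lambda T^*V\otimes\calK$ for which $J$ is an isometry, and we set
\[
d_V=dt\wedge(\partial_t-W+\rho)+\frakd,\qquad D_V=d_V+d_V^*.
\]
In the setting of \cite{GH2}, $\calK$ is the bundle of fibre harmonic forms, and $D_V$ is the indicial operator of the operator $P_{00}$ of that paper, conjugated by $x^\rho$.

It costs nothing to add a potential. Let $A$ be an admissible endomorphism of the rescaled form bundle, with boundary value $A_0$, and put
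\[
L=D_M+A,\qquad L_V=D_V+J^*A_0J.
\]
Let $\calN_s$ be the space of solutions of $L_Vv=0$ of the form $x^s$ times a polynomial in $\log x$ with smooth coefficients on $B$. The \emph{critical weights} of $L$ form the discrete set
\[
\Sigma(L)=\{\Re s:\ \calN_s\neq0\}.
\]
For any differential operator $P$ let $\calD_\gamma(P)=\{u\in x^\gamma L^2: Pu\in x^\gamma L^2\}$, with the graph norm. The space $\calD_\gamma=\calD_\gamma(L)$ does not depend on $A$.

\begin{theorem}\label{Thm1}
Let $M$ carry a cusp metric, let $L=D_M+A$ and let $\gamma\in\RR$.
\begin{enumerate}
\item The operator $L:\calD_\gamma\to x^\gamma L^2$ is Fredholm if $\gamma\notin\Sigma(L)$. If $\gamma\in\Sigma(L)$, its range is not closed. For non-critical weights $\gamma<\gamma'$,
\[
\ind_\gamma L-\ind_{\gamma'}L=\sum_{\gamma<\Re s<\gamma'}\dim\calN_s .
\]
\item If $u\in x^\gamma L^2$ and $Lu$ is polyhomogeneous, then $u$ is polyhomogeneous. If $Lu=0$, the leading terms in the expansion of $u$ are of the form $Jv$ with $v\in\calN_s$ and $\Re s>\gamma$.
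\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm2}
Let $M$ carry a cusp metric. Then $\Delta_M:\calD_\gamma(\Delta_M)\to x^\gamma L^2$ is Fredholm if and only if $\gamma\notin\Sigma(D_M)$. If $u\in x^\gamma L^2$ and $\Delta_Mu$ is polyhomogeneous, then so is $u$.

The same holds for every product $P=L_2L_1$ of operators $L_j=D_M+A_j$, with $\Sigma(L_1)\cup\Sigma(L_2)$ in place of $\Sigma(D_M)$. The index of $P$ is the sum of the indices of the factors.
\end{theorem}

Such products include $\Delta_M-\lambda^2$. They also cover the conformal metrics $x^{2c}g$, $c\in\RR$, and hence fibred boundary metrics, incomplete cusps and the Tian-Yau models. Indeed, conjugate by $x^{c(k-\dim M/2)}$ on $k$-forms. The Gauss-Bonnet operator of $x^{2c}g$ becomes $x^{-c}L$ for a suitable $A$, and its square becomes $x^{-2c}(x^cLx^{-c})L$.

The critical weights can often be computed.

\begin{theorem}\label{Thm3}
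For any cusp metric, $0\notin\Sigma(D_M)$ if and only if $\frakd$ has no cohomology of weight $\rho$.

Suppose that at $x=0$ we have $|dt|=1$, that $dt,T_0,\dots,T_r$ are mutually orthogonal there, and that so are the $E_w$. Put $\square=(W-\rho)^2+\frakd\frakd^*+\frakd^*\frakd$, acting on $\Omega(B;\calK)$. Then
\[
\Sigma(D_M)=\{\pm\sqrt\mu:\ \mu\in\spec\square\},\qquad
\spec_{\rm ess}\Delta_M=\bigcup_{\mu\in\spec\square}[\mu,\infty).
\]
\end{theorem}

The next theorem explains the commutation condition. Let $H^k_\spl=x^{-ak}\Pi H^k_b+\Pi^\perp H^k_\phi$ be the split Sobolev spaces, which we recall in Section \ref{sec:split}. Our $L^2$ space is the Riemannian one, so the weight $\gamma$ of \cite{GH2} is our $\gamma+\rho$. Let $D_F$ be the Gauss-Bonnet operator of the fibres. Here and below, $\chi(t)$ is a cutoff supported in $t>4$ and equal to $1$ for $t>5$.

\begin{theorem}\label{Thm4}
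Let $g$ be a metric \eqref{eq:model} with $r=1$, $a=a_1\in\mathbb N$ and $\phi_1$ a Riemannian submersion, and let $E=\mathbb C$. Then for every $\gamma$,
\[
\calD_\gamma=x^{\gamma+a}H^1_\spl,\qquad
\calD_\gamma(\Delta_M)=\bigl(1-\chi\,x^aD_F^{-1}\Pi^\perp D_B\Pi\bigr)\,x^{\gamma+2a}H^2_\spl .
\]
Moreover, $\Delta_M$ maps $x^{\gamma+2a}H^2_\spl$ into $x^\gamma L^2$ if and only if $[D_B,\Pi]=0$.
\end{theorem}

Together with Theorems \ref{Thm1} and \ref{Thm2}, this recovers the Fredholm and regularity theorems of \cite{GH2} for $D_M$ and $\Delta_M$. In two respects we do less than that paper. Our proof uses $d^2=0$, so it does not apply to its abstract $\Pi$-split operators. Also, we describe the parametrix (Theorem \ref{thm:param}) by its leading term and its mapping properties, and we do not expand its Schwartz kernel on a blown-up double space.

The paper is arranged as follows. Section \ref{sec:prelim} recalls facts about operators on cylinders and introduces the class of operators in which we compute. In Section \ref{sec:structure} we contract the de Rham complex of $Y$ onto $\Omega(B;\calK)$ by a homotopy of negative weight. This is the key step, and it does not involve the metric. In Section \ref{sec:boundary} we use the contraction to invert $L$ to leading order at the boundary, with a loss of derivatives. In Section \ref{sec:param} we recover these derivatives and prove the parametrix theorem. Section \ref{sec:proofs} contains the proofs of Theorems \ref{Thm1}--\ref{Thm4}.

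Several ideas are borrowed. Spectral sequences govern adiabatic limits in \cite{MM1,Fo}, and flat superconnections are used for fibrations and collapsing in \cite{BL,Lo}. Sections \ref{sec:boundary} and \ref{sec:param} adapt two devices of Murat and Tartar from homogenisation, namely oscillating test functions and the div-curl lemma. See \cite{Ta}, and \cite{Wa} for a version of the latter for complexes.

\section{b-operators and regular operators}\label{sec:prelim}

\subsection{Sobolev spaces and expansions}
Sections supported in $t\ge1$ are regarded as sections over $\RR\times Y$ or $\RR\times B$. We write $H^k_b$ for the usual Sobolev spaces of these cylinders, $\|\cdot\|_k$ for their norms, and $\|u\|_{\gamma,k}=\|x^{-\gamma}u\|_k$. A smooth section is \emph{polyhomogeneous} if it has an expansion
\[
u\sim\sum_{s,k}x^s(\log x)^ku_{s,k},\qquad x\to0,
\]
which may be differentiated termwise. The $u_{s,k}$ are smooth and independent of $x$, and only finitely many terms have $\Re s$ below any given bound. We write $\Cdot$ for the smooth sections vanishing to infinite order at $x=0$.

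Under \eqref{eq:rescale} the $L^2$ product over $U$ is $\int\langle Gu,u'\rangle\,dt\,d\mu_Y$. Here $\langle\cdot,\cdot\rangle$ and $d\mu_Y$ are a fixed metric and density on $Y$, and $G$ is admissible with boundary value $G_0>0$. We fix $\kappa>0$ smaller than every positive difference of two weights of $\EE$, and so small that $x^{-\kappa}(G-G_0)$ and $x^{-\kappa}(A-A_0)$ are admissible.

The function $|dt|_g$ is bounded. Hence $[L,f(t)]$ is bounded by $C|f'|$, and $x^{-\gamma}Lx^\gamma-L$ is bounded. The usual cutoff argument shows that $C_c^\infty$ is dense in $\calD_\gamma$ and that $D_M$ is self-adjoint on $\calD_0$.

\subsection{Mapping and regularity on the cylinder}
We use the following standard facts, see \cite[Chapter 5]{Me} and \cite{LM}.

\begin{proposition}\label{prop:b}
Let $L_V$ be a translation invariant elliptic differential operator of order one on $\RR\times B$, and define $\calN_s$ and $\Sigma$ as above.
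\begin{enumerate}
\item[a)] For $\gamma<\gamma'$ the space $\calN(\gamma,\gamma')=\bigoplus_{\gamma<\Re s<\gamma'}\calN_s$ has finite dimension. We have $\calN_s\ne0$ exactly when the operator $L_V(s)=x^{-s}L_Vx^s$ on $B$ has a kernel, and otherwise $L_V(s)$ is invertible. If $f$ is $x^s$ times a polynomial in $\log x$, then $f=L_Vv$ for some $v$ of the same form.
\item[b)] For $\gamma\notin\Sigma$ and all $k\in\ZZ$, the map $L_V:x^\gamma H^{k+1}_b\to x^\gamma H^k_b$ has a bounded inverse $\Gamma_\gamma$.
\item[c)] If $\gamma<\gamma'$ are not in $\Sigma$ and $f\in x^\gamma H^k_b\cap x^{\gamma'}H^k_b$, then $\Gamma_\gamma f-\Gamma_{\gamma'}f\in\calN(\gamma,\gamma')$.
\end{enumerate}
\end{proposition}

\subsection{Regular operators}
We need a class which contains fibrewise pseudodifferential operators at all levels of the tower and is closed under inversion. We define it by commutators, in the manner of Beals \cite{Be}. A vector field on $Y$ is \emph{projectable} if it descends to every $Y_j$. Finitely many projectable fields span all the $TY_j$, since vertical fields on each $Y_j$ can be lifted up the tower.

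\begin{definition}
An operator $T$ from sections of a bundle over $Y_j$ to sections of a bundle over $Y_k$ is \emph{regular} if $T$ and all its iterated commutators with covariant derivatives $\nabla_X$, $X$ projectable, are bounded on $L^2$.
\end{definition}

Sums, products and adjoints of regular operators are regular, and regular operators are bounded on $H^k$ for all $k\in\ZZ$. Bundle maps and pull-backs by the $\phi_j$ are regular. So are smooth families of pseudodifferential operators of order zero on the fibres of $\phi_j$, because the commutator of such a family with $\nabla_X$ is another one.

\begin{lemma}\label{lem:KS}
If $q$ is a regular idempotent, then the orthogonal projection onto its range, for any smooth bundle metric, is regular. It is $C^\infty(B)$-linear if $q$ is.
\end{lemma}

\begin{proof}
The projection $\Pi_q$ satisfies $\Pi_qq=q$ and $\Pi_qq^*=\Pi_q$. This gives the Kerzman-Stein formula \cite{KS}
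\[
\Pi_q=qT^{-1},\qquad T=1+q-q^*,
\]
where $T$ is invertible on $L^2$ because $q-q^*$ is skew. Let $U_\tau$ be parallel transport along the flow of $X$. The commutator $[\nabla_X,T]$ is bounded if and only if $\|[U_\tau,T]\|=O(\tau)$, and this property passes to $T^{-1}$. Then $[\nabla_X,T^{-1}]=-T^{-1}[\nabla_X,T]T^{-1}$, and by induction $T^{-1}$ is regular.
\end{proof}

\begin{definition}
An operator between sections over the half cylinders $\{t>0\}\times Y$ or $\{t>0\}\times B$ is $O(x^\mu)$ if it is $x^\mu$ times a finite sum of products of regular operators (acting for each fixed $t$), admissible bundle maps, and translation invariant differential operators. Its \emph{order} is the largest total order of the differential operators in one product.
\end{definition}

These operators do not enlarge supports in $t$, and $O(x^\mu)O(x^\nu)=O(x^{\mu+\nu})$. On sections supported in $t\ge1$, an $O(x^\mu)$ of order $m$ is bounded from $x^\gamma H_b^{k+m}$ to $x^{\gamma+\mu}H^k_b$ for all $\gamma\in\RR$ and $k\in\ZZ$. It preserves polyhomogeneity, and raises by $\mu$ any lower bound for the real parts of the exponents. Its formal adjoint is again $O(x^\mu)$, of the same order.

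Adjoints of operators defined at the boundary, such as $J$, are taken with respect to $G_0$, and all others with respect to $G$. If $T=T_0+O(x^\kappa)$ for a boundary operator $T_0$, then $T^*=T_0^*+O(x^\kappa)$.

\section{Structure of the de Rham complex}\label{sec:structure}

\subsection{A contraction of negative weight}
All bundles in this section carry a $\ZZ$-grading and a compatible finite decomposition by real weights. Linearity over forms is meant in the graded sense. An operator has \emph{weight $\le\mu$} if it raises weights by at most $\mu$. An endomorphism of negative weight is nilpotent. On operators of weight $\le0$, passing to the weight zero component respects products.

A \emph{contraction} of a complex $(C,\DD)$ onto $(C',\DD')$ consists of chain maps $\iota:C'\to C$, $\pi:C\to C'$ and a map $h$ of degree $-1$ such that
\begin{equation}\label{eq:contr}
\pi\iota=1,\qquad 1=\iota\pi+\DD h+h\DD,\qquad h^2=0,\quad h\iota=0,\quad \pi h=0.
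\end{equation}
Then $h\DD h=h$, and $\iota\pi$, $\DD h$, $h\DD$ are mutually annihilating idempotents.

\begin{definition}
A contraction is \emph{good} if the following conditions hold.
\begin{enumerate}
\item The operators $\iota$, $\pi$, $\DD h$, $h\DD$ have weight $\le0$, and $h$ has negative weight.
\item The operators $\iota,\pi,h$ and the weight zero components of $\DD h$ and $h\DD$ are regular and $\Omega(B)$-linear.
\end{enumerate}
\end{definition}

The composite of two contractions is $(\iota\iota',\pi'\pi,h+\iota h'\pi)$. It is good if both are, because $\DD\iota h'\pi=\iota(\DD'h')\pi$ and $\iota h'\pi\DD=\iota(h'\DD')\pi$.

A \emph{flat superconnection} on $\calE\to Y_j$ is an operator $\DD$ of total degree one on $\Omega(Y_j;\calE)$ which satisfies the Leibniz rule and $\DD^2=0$. We write $\DD=\sum_k\DD_k$, where $\DD_k$ raises the form degree on $Y_j$ by $k$. Thus $\DD_1$ is a connection, and the other $\DD_k$ are $k$-forms with values in endomorphisms of $\calE$.

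\begin{proposition}\label{prop:contr}
There is a good contraction of $(\Omega(Y;E),d_Y)$ onto $(\Omega(B;\calK),\DD)$, where $\calK$ has finite rank and $\DD$ is a flat superconnection of weight $\le0$. The weights of $\calK$ are among those of $\EE$.
\end{proposition}

We prove this by descending the tower. The induction carries along the following condition on a superconnection over $Y_j$, for $\lambda\geq0$:
\begin{equation*}
\DD_k(X_1,\dots,X_k)\ \text{ has weight }\le(1-k)\lambda\ \text{ on sections of $\calE$, for all $k\ge0$.}\tag{$C_\lambda$}
\end{equation*}
Define the \emph{$\lambda$-weight} on $\Omega(Y_j;\calE)$ by keeping the weights of $\calE$ and giving every covector of $Y_j$ the weight $\lambda$. Then $(C_\lambda)$ says that $\DD$ has $\lambda$-weight $\le\lambda$. Note that the conditions with $k\ge1$ remain true when $\lambda$ is decreased.

A superconnection over $Y_{j+1}$ may be regarded as one over $Y_j$, on the infinite rank bundle of forms along the fibres of $\phi_{j+1}$. For $\lambda=a_{j+1}$ the $\lambda$-weight is the same in both descriptions, and therefore so is the condition $(C_\lambda)$.

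\begin{lemma}\label{lem:step}
Let $\lambda>a_j$, and let $\DD$ be a flat superconnection on $\calE\to Y_j$ which satisfies $(C_\lambda)$. Assume that either
\begin{enumerate}
\item[(A)] $\calE$ has finite rank, or
\item[(B)] $\lambda=a_{j+1}$ and $\DD$ comes from a flat superconnection of finite rank over $Y_{j+1}$.
\end{enumerate}
Let $\partial$ be the component of $\DD_0$ of weight $\lambda$. Then $\partial^2=0$, and the fibrewise cohomology $\calE'$ of $\partial$ is a bundle of finite rank over $Y_j$. There is a good contraction of $\DD$ onto a flat superconnection on $\calE'$ which satisfies $(C_\lambda)$.
\end{lemma}

\begin{proof}
Let $\nabla_X$ be the weight zero component of $\DD_1(X)$. The top weight components of $\DD_0^2=0$ and $[\DD_1(X),\DD_0]=0$ are $\partial^2=0$ and $[\nabla_X,\partial]=0$.

In case (B), the Leibniz rule shows that $\partial$ is a family of first order operators on the fibres with symbol $\xi\wedge$, hence a family of elliptic complexes. It also shows that $\nabla_X$ is a covariant derivative along the horizontal lift of $X$ to $Y_{j+1}$, and that $\DD_0-\partial$ and the $\DD_k$, $k\ge2$, are bundle maps over $Y_{j+1}$. The fibres are compact, so $\nabla$ has a parallel transport.

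In both cases, parallel transport identifies the complexes $(\calE_y,\partial)$, preserving degrees and weights. So their cohomology has constant finite dimension in each degree and weight. Choose auxiliary metrics for which different degrees and different weights are orthogonal. The kernels of $\partial\partial^*+\partial^*\partial$ then form a smooth bundle, which we identify with $\calE'$. Let $\iota_0$ be its inclusion and $\pi_0=\iota_0^*$, and let $h_0$ be $\partial^*$ times the Green operator. In case (B), $h_0$ is a smooth family of pseudodifferential operators of order $-1$. Extended $\Omega(Y_j)$-linearly, these three maps are regular and form a contraction of $\partial$ onto the zero differential. They are homogeneous of weights $0$, $0$ and $-\lambda$.

We claim that $\delta=\DD-\partial$ has weight $<\lambda$. This is clear for $\DD_0-\partial$. The exterior derivative of $Y_j$ has weight $\le a_j$. Indeed, $T_l$ is locally spanned by forms $\theta$ pulled back from $Y_l$, and $d\theta$ has weight at most $2a_l\le a_l+a_j$. By $(C_\lambda)$ it follows that $\DD_k$ has weight at most $ka_j+(1-k)\lambda\le a_j$ for every $k\ge1$. This proves the claim.

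Hence $h_0\delta$ and $\delta h_0$ are nilpotent. Under this condition the homological perturbation lemma of Brown and Gugenheim (see \cite{Cr}) states that
\[
\iota=(1+h_0\delta)^{-1}\iota_0,\qquad \pi=\pi_0(1+\delta h_0)^{-1},\qquad h=(1+h_0\delta)^{-1}h_0
\]
is a contraction of $\DD=\partial+\delta$ onto $\DD'=\pi\DD\iota$. Put $K=h_0\delta+\delta h_0$. The last three identities in \eqref{eq:contr}, for $(\iota_0,\pi_0,h_0)$, allow us to write
\[
\iota=(1+K)^{-1}\iota_0,\qquad \pi=\pi_0(1+K)^{-1},\qquad h=(1+K)^{-1}h_0,
\]
and $(1+K)^{-1}$ is a polynomial in $K$. By the Leibniz rule $K$ is $\Omega(Y_j)$-linear. In case (A) it is a bundle map, and in case (B) it is a smooth family of pseudodifferential operators of order $\le0$. So $\iota,\pi,h$ are regular and $\Omega(Y_j)$-linear, and $\DD'$ is a flat superconnection.

Since $K$ has negative weight, $\iota$ and $\pi$ have weight $\le0$, and $h-h_0$ has weight $<-\lambda$. Thus $\DD h$ and $h\DD$ have weight $\le0$. Their weight zero components $\partial h_0$ and $h_0\partial$ are regular and $\Omega(Y_j)$-linear, so the contraction is good. Finally, $K$ has $\lambda$-weight $\le0$. Hence so do $\iota$ and $\pi$, and $\DD'$ satisfies $(C_\lambda)$.
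\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
The flat connection of $E$ satisfies $(C_{a_r})$ over $Y_r$. Suppose that we have reached a flat superconnection of finite rank over $Y_{j+1}$ which satisfies $(C_{a_{j+1}})$. Case (B) of the lemma gives one of finite rank over $Y_j$, with the same condition.

Let $\lambda$ be the largest weight of a non-zero component of its term $\DD_0$. If $\lambda>a_j$, then $(C_\lambda)$ holds and $\partial\ne0$. So case (A) lowers the rank and keeps $(C_\lambda)$. After finitely many repetitions $\DD_0$ has weight $\le a_j$, and then $(C_{a_j})$ holds.

The descent ends over $B$ with $(C_0)$, which says that $\DD$ has weight $\le0$. No step introduces new weights, and the composite of all the contractions is good.
\end{proof}

\subsection{The boundary operator}
From now on $\iota,\pi,h,\DD$ are those of Proposition \ref{prop:contr}. Let $\iota_0,\pi_0,q,q'$ be the weight zero components of $\iota,\pi,d_Yh,hd_Y$. Then $\pi_0\iota_0=1$, and $\iota_0\pi_0,q,q'$ are mutually annihilating regular idempotents with sum $1$.

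\begin{lemma}\label{lem:ZB}
On smooth forms, $\ker q'=\calZ$ and $\ran q=\calB$. The map $\pi_0$ induces an isomorphism $\calZ/\calB\to\Omega(B;\calK)$, which takes $\frakd$ to the weight zero component of $\DD$.
\end{lemma}

\begin{proof}
If $\omega,d_Y\omega\in\Omega_{\le w}$, then $hd_Y\omega\in\Omega_{<w}$, so $q'\omega_w=0$. Conversely, let $\alpha$ have pure weight $w$ with $q'\alpha=0$. Then $\omega=\alpha-hd_Y\alpha$ has top component $\alpha$, and $d_Y\omega=\iota\DD\pi\alpha\in\Omega_{\le w}$.

If $\eta\in\Omega_{<w}$ and $d_Y\eta\in\Omega_{\le w}$, then $d_Y\eta=\iota\DD\pi\eta+d_Yh\,d_Y\eta$ gives $(d_Y\eta)_w=q(d_Y\eta)_w$. Conversely, $q\alpha=(d_Yh\alpha)_w\in\calB$ for every $\alpha$ of pure weight $w$.

Finally, $\ker q'=\ran q\oplus\ran\iota_0$. The statement about $\frakd$ is the weight $w$ component of $\pi d_Y\omega=\DD\pi\omega$.
\end{proof}

In particular $\frakd$ is a flat superconnection which commutes with $W$. So $d_V^2=0$, and the symbol of $d_V$ is $\xi\wedge$.

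Extend all these operators linearly over $\Lambda(\RR\,dt)$. In $L^2(Y;\EE)$ with the metric $G_0$, let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $(\ker q')^\perp$ and $\ran q$. Put $\Pi=1-\Pi_1-\Pi_2$. The representative of least norm is given by $J=(1-\Pi_2)\iota_0=\Pi\iota_0$. By Lemma \ref{lem:KS} these operators are regular and $C^\infty(B)$-linear.

Since $\pi_0J=1$, it follows that $\langle Jv,Jv'\rangle$ is the integral over $B$ of a smooth, positive definite bundle metric. This is the metric which defines $D_V$. Likewise $J^*A_0J$ is a smooth bundle map, so $L_V$ is an elliptic differential operator. The range of $J$ is that of $\Pi$, and hence
\begin{equation}\label{eq:J}
J^*J=1,\qquad JJ^*=\Pi,\qquad \pi_0J=1,\qquad \iota_0^*J=1 .
\end{equation}

We now pass to the collar. The maps $\iota,\pi,h$ do not depend on $t$, so they also contract $dt\wedge\partial_t+d_Y$ onto $dt\wedge\partial_t+\DD$. Conjugating as in \eqref{eq:rescale}, we obtain a contraction $(\hat\iota,\hat\pi,\hat h)$ of the exterior derivative $d$ over $U$ onto a differential $\hat\DD$ over $V$. The conjugation multiplies a component of weight $\mu$ by $x^{-\mu}$. Therefore
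\begin{gather}
\hat\iota=\iota_0+O(x^\kappa),\qquad\hat\pi=\pi_0+O(x^\kappa),\qquad\hat h=O(x^\kappa),\qquad\hat\DD=d_V+O(x^\kappa),\label{eq:hat1}\\
d\hat h=q+O(x^\kappa),\qquad\hat hd=q'+O(x^\kappa),\qquad d=O(x^{-a_r}).\label{eq:hat2}
\end{gather}
The remainders in \eqref{eq:hat1} have order zero.

\subsection{Examples}
Since $\iota,\pi,h$ are $\Omega(B)$-linear, they restrict to each fibre $F_y$ of $Y\to B$. So $\calK_y$ is the quotient $\calZ/\calB$ formed on $F_y$. Let $E=\mathbb C$. For $r=1$, $\calZ$ and $\calB$ are the fibrewise closed and exact forms, and $\calK_y=H^*(F_y)$.

For $r=2$, filter the forms on $F_y$ by their $T_1$-degree $p$. An $n$-form has weight $na_2-p(a_2-a_1)$. So \eqref{eq:ZB} describes the $k$-th page of the Leray spectral sequence of $\phi_2|_{F_y}$, where
\[
k=\Bigl\lceil\frac{a_2}{a_2-a_1}\Bigr\rceil .
\]
The differential induced on $\calK_y$ is $d_k$ if this fraction is an integer, and zero otherwise. In the locally symmetric case $k=2$ and $d_2$ is present.

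For instance, let $B$ be a point and let $Y$ be a circle bundle over a flat $2$-torus, with connection form $\theta$ and $d\theta=c\,dy_1\wedge dy_2\neq0$. Take $g=dt^2+x^{2a_1}|dy|^2+x^{2a_2}\theta^2$, so that $\rho=a_1+a_2/2$. The second page is the exterior algebra on $dy_1,dy_2,\theta$. On the third page, $\theta$ and $dy_1\wedge dy_2$ have cancelled. Theorem \ref{Thm3} gives
\[
\Sigma(D_M)=\{\pm\rho,\ \pm\tfrac{a_2}2\}\ \cup\
\begin{cases}
\{\pm(\tfrac{a_2}2-a_1)\}& a_2>2a_1,\\
\{\pm c\}& a_2=2a_1,\\
\emptyset& a_2<2a_1.
\end{cases}
\]
In the last case the curvature of $g$ is unbounded, and $\calK$ is smaller than the space obtained by taking fibre harmonic forms twice.

\section{The parametrix at the boundary}\label{sec:boundary}

The coefficients of $L$ grow like $x^{-a_r}$, so $LJ$ is in general not $O(1)$. The next proposition corrects $J$, and inverts $L$ on the complement of its range.

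\begin{proposition}\label{prop:IS}
There are operators $I=J+O(x^\kappa)$ and $S=O(x^\kappa)$ such that
\begin{equation}\label{eq:right}
LI=JL_V+O(x^\kappa),\qquad LS=1-\Pi+O(x^\kappa).
\end{equation}
There are also operators $I'=J^*+O(x^\kappa)$ and $S'=O(x^\kappa)$ such that
\begin{equation}\label{eq:left}
I'L=L_VJ^*+O(x^\kappa),\qquad S'L=1-\Pi+O(x^\kappa).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: We isolate the singular terms.} Put $e_1=\hat hd$ and $e_2=(d\hat h)^*$. These are idempotents, with $e_1\hat h=\hat h$ and $e_2\hat h^*=\hat h^*$. From $d=\hat\iota\hat\DD\hat\pi+d\hat hd$ and its adjoint we get
\begin{equation}\label{eq:Ldec}
L=L'+de_1+d^*e_2,\qquad L'=\hat\iota\hat\DD\hat\pi+\hat\pi^*\hat\DD^*\hat\iota^*+A=O(1).
\end{equation}

\emph{Step 2: We prescribe $e_1u$ and $e_2u$ independently, to high order.} The leading terms of $e_1$ and $e_2$ are $q'$ and $q^*$. By the definition of $\Pi_1$ and $\Pi_2$,
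\[
q'\Pi_1=q',\qquad q'\Pi_2=0,\qquad q^*\Pi_1=0,\qquad q^*\Pi_2=q^* .
\]
So the $2\times2$ matrix $R$ with entries $R_{jk}=e_j(\delta_{jk}-\Pi_k)$ is $O(x^\kappa)$. Choose $N$ with $N\kappa\ge a_r+\kappa$, and set
\[
C_k=\sum_l\Pi_l\,(1+R+\dots+R^{N-1})_{lk}=O(1).
\]
We have $e_j\Pi_l=\delta_{jl}e_j-R_{jl}$ and $e_jR_{jl}=R_{jl}$. So the sum telescopes:
\begin{equation}\label{eq:C}
e_jC_k=\delta_{jk}e_j-(R^N)_{jk}=\delta_{jk}e_j+O(x^{a_r+\kappa}).
\end{equation}

\emph{Step 3: We construct $S$.} Let $S=C_1\hat h\Pi_2+C_2\hat h^*\Pi_1$, which is $O(x^\kappa)$. By \eqref{eq:Ldec}, \eqref{eq:C} and \eqref{eq:hat2},
\[
LS=d\hat h\Pi_2+(\hat hd)^*\Pi_1+O(x^\kappa)=q\Pi_2+q'^*\Pi_1+O(x^\kappa).
\]
The idempotents $q$ and $q'^*$ have the same ranges as $\Pi_2$ and $\Pi_1$. So the leading term is $\Pi_2+\Pi_1=1-\Pi$.

\emph{Step 4: We construct $I$.} Let $I_0=(1-C_1e_1-C_2e_2)J$. Since $q'J=q^*J=0$, we have $I_0=J+O(x^\kappa)$. By \eqref{eq:C}, $e_jI_0=O(x^{a_r+\kappa})$. Hence, using \eqref{eq:J} and \eqref{eq:hat1},
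\[
LI_0=L'J+O(x^\kappa)=\iota_0d_V+\pi_0^*d_V^*+A_0J+O(x^\kappa).
\]
By \eqref{eq:J} again, $J^*LI_0=L_V+O(x^\kappa)$. Now put $I=I_0-SLI_0$. Then $I=J+O(x^\kappa)$, and $LI=\Pi LI_0+O(x^\kappa)=JL_V+O(x^\kappa)$.

\emph{Step 5: We take adjoints.} The operator $L^*=D_M+A^*$ is of the same type as $L$, and $(L^*)_V=L_V^*$. The adjoint of \eqref{eq:right} for $L^*$ is \eqref{eq:left}.
\end{proof}

We fix an integer $m\ge1$ which bounds the orders of all the $O(x^\kappa)$ terms in the proposition. It may be large, but this does not matter for formal solutions.

\begin{lemma}\label{lem:formal}
Let $f$ be polyhomogeneous, with exponents of real part $\ge\beta$. Then $Lu-f\in\Cdot$ for some $u$ with the same properties.

For each $v\in\calN_s$ there is a polyhomogeneous $\tilde v$, depending linearly on $v$, such that $L\tilde v\in\Cdot$ and $\tilde v-\chi Jv$ has exponents of real part $\ge\Re s+\kappa$.
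\end{lemma}

\begin{proof}
Let $f'$ be the sum of the terms of $f$ whose exponents have real part $<\beta+\kappa$. Solve $L_Vv'=J^*f'$ by Proposition \ref{prop:b}a). By \eqref{eq:right}, the section $f-L\chi(Iv'+Sf')$ has exponents of real part $\ge\beta+\kappa$. Repeating this and summing asymptotically gives $u$. For the second claim, apply the first to $f=L\chi Iv$ with $\beta=\Re s+\kappa$, for $v$ in a basis of $\calN_s$, and put $\tilde v=\chi Iv-u$.
\end{proof}

\section{Statement and proof of the parametrix theorem}\label{sec:param}

\subsection{Statement of the theorem}
For $\gamma\notin\Sigma(L)$ we lift the inverse of $L_V$ to $M$ by setting
\[
Q_b=\chi J\,\Gamma_\gamma\,J^*\chi .
\]
This operator is bounded on $x^\gamma L^2$, although it need not map into $\calD_\gamma$. It is the leading term of the parametrix.

\begin{theorem}\label{thm:param}
Let $\gamma\notin\Sigma(L)$. The kernel of $L$ in $x^\gamma L^2$ and the kernel of $L^*$ in $x^{-\gamma}L^2$ have finite bases $u_i$ and $u_j^*$. There are $\varphi_i,\psi_j\in C_c^\infty$ and a bounded operator $Q:x^\gamma L^2\to\calD_\gamma$ such that
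\[
QL=1-\sum_iu_i\langle\,\cdot\,,\varphi_i\rangle,\qquad LQ=1-\sum_j\psi_j\langle\,\cdot\,,u_j^*\rangle .
\]
For some $\epsilon>0$, the operator $Q-Q_b$ is bounded from $x^\gamma L^2$ to $x^{\gamma+\epsilon}L^2$.
\end{theorem}

Once Theorem \ref{Thm1} is proved, it follows that $Q$ preserves polyhomogeneity. It also follows that the kernels of the remainders are polyhomogeneous in one variable and compactly supported in the other.

\subsection{Recovering the lost derivatives}
The identities \eqref{eq:left} control $u\in\calD_\gamma$ only in a Sobolev norm of order $-m$. The following estimate of div-curl type converts such information into information in $L^2$. Write $\|u\|_L=\|u\|+\|Lu\|$.

\begin{lemma}\label{lem:divcurl}
For $u\in H^1_b$ with compact support in $t>1$,
\[
\|u\|^2\le C\,\|u\|_L\,\bigl(\|u\|_{-1}+\|x^\kappa u\|\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. Since $d^2=0$, we have $\|du\|^2+\|d^*u\|^2=\|D_Mu\|^2\le C\|u\|_L^2$. Put $v=\hat\pi u$ and $v'=\hat\iota^*u$. By \eqref{eq:contr},
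\[
\|u\|^2=\langle v,v'\rangle+\langle\hat hu,d^*u\rangle+\langle du,\hat h^*u\rangle .
\]
As $\hat h$ is $O(x^\kappa)$ of order zero, the last two terms are bounded by $C\|u\|_L\|x^\kappa u\|$.

Next, $\hat\DD v=\hat\pi du$ and $\hat\DD^*v'=\hat\iota^*d^*u$. By \eqref{eq:hat1}, the norms of $v$, $v'$, $d_Vv$ and $d_V^*v'$ are therefore at most $C\|u\|_L$. The operator $T=(1+D_V^2)^{-1}$ on $\RR\times B$ is bounded from $H^{-1}_b$ to $H^1_b$, and it commutes with $d_V$ and $d_V^*$. Hence
\[
\langle v,v'\rangle=\langle Tv,v'\rangle+\langle d_V^*Tv,d_V^*v'\rangle+\langle d_Vv,d_VTv'\rangle
\]
is bounded by $C\|u\|_L(\|v\|_{-1}+\|v'\|_{-1})$. Finally, $\hat\pi$ and $\hat\iota^*$ are bounded on $H^{-1}_b$.
\end{proof}

\begin{lemma}\label{lem:upgrade}
Let $0<\delta\le\kappa$ and $\epsilon=\delta/(2m^2)$. Let $u\in\calD_\gamma$ and $v\in x^\gamma H^1_b(V)$ be supported in $t>4$. Then
\[
\|u-Jv\|_{\gamma+\epsilon,0}\le C\bigl(\|u\|_{\calD_\gamma}+\|v\|_{\gamma,1}+\|u-Jv\|_{\gamma+\delta,-m}\bigr).
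\]
\end{lemma}

\begin{proof}
Choose a partition of unity $\sum_n\varphi(t-n)=1$ with $\varphi\in C_c^\infty(-1,1)$. Let $u_n=\varphi(t-n)u$ and $v_n=\varphi(t-n)v$, and put
\[
c_n=\|u_n\|_L+\|v_n\|_1+e^{\delta n}\|u_n-Jv_n\|_{-m}.
\]
Then $(\sum_ne^{2\gamma n}c_n^2)^{1/2}$ is bounded by a multiple of the right hand side. So it suffices to prove $\|u_n-Jv_n\|\le Ce^{-\epsilon n}c_n$.

Mollify $v_n$ at the scale $\eta=e^{-\delta n/m}$. This gives $v_n'$, supported in $|t-n|<2$, with
\[
\|v_n-v_n'\|\le C\eta\,c_n,\qquad\|v_n'\|_1\le Cc_n,\qquad\|v_n'\|_m\le C\eta^{1-m}c_n .
\]
An $O(x^\kappa)$ of order at most $m$ sends $v_n'$ to a section of norm at most $Ce^{-\kappa n}\eta^{1-m}c_n\le C\eta\,c_n$. By Proposition \ref{prop:IS} it follows that
\[
\|Iv_n'-Jv_n\|\le C\eta\,c_n,\qquad\|Iv_n'\|_L\le Cc_n .
\]
Thus $z_n=u_n-Iv_n'$ satisfies $\|z_n\|_L\le Cc_n$ and $\|z_n\|_{-m}\le C\eta\,c_n$. Interpolation gives $\|z_n\|_{-1}\le C\eta^{1/m}c_n$. Lemma \ref{lem:divcurl} applies to $z_n$ by interior elliptic regularity, and gives $\|z_n\|^2\le C\eta^{1/m}c_n^2$. Since $\eta^{1/(2m)}=e^{-\epsilon n}$, this proves the claim.
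\end{proof}

\begin{proposition}\label{prop:lead}
Let $\delta$ and $\epsilon$ be as in Lemma \ref{lem:upgrade}, and let $\gamma,\gamma+\delta\notin\Sigma(L)$. For each $u\in\calD_\gamma$ there is $v\in\calN(\gamma,\gamma+\delta)$ such that
\[
u-Q_bLu-\chi Jv\in x^{\gamma+\epsilon}L^2 .
\]
If $\calN(\gamma,\gamma+\delta)=0$, then $1-Q_bL$ is bounded from $\calD_\gamma$ to $x^{\gamma+\epsilon}L^2$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:left} to $\chi u$, and note that $[L,\chi]u$ has compact support. We find that
\[
(1-\Pi)\chi u\qquad\text{and}\qquad f=L_VJ^*\chi u-J^*\chi Lu
\]
lie in $x^{\gamma+\kappa}H_b^{-m}$, with norms at most $C\|u\|_{\calD_\gamma}$. Both are supported in $t>4$. By Proposition \ref{prop:b},
\[
J^*\chi u=\Gamma_\gamma J^*\chi Lu+v+\Gamma_{\gamma+\delta}f,\qquad v\in\calN(\gamma,\gamma+\delta).
\]
Put $v_1=\chi(\Gamma_\gamma J^*\chi Lu+v)$, which lies in $x^\gamma H^1_b$. Then
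\[
\chi^2u-Jv_1=(1-\Pi)\chi^2u+\chi J\Gamma_{\gamma+\delta}f\in x^{\gamma+\delta}H_b^{-m}.
\]
Now apply Lemma \ref{lem:upgrade} to $\chi^2u$ and $v_1$, and use that $(1-\chi^2)u$ has compact support. When $v=0$, all the norms involved are at most $C\|u\|_{\calD_\gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:param}}
Choose $\delta\le\kappa$ so that $[\gamma,\gamma+\delta]$ contains no critical weight. Then $R_b=1-Q_bL$ is bounded from $\calD_\gamma$ to $x^{\gamma+\epsilon}L^2$, and also to $H^1_{\rm loc}$ of the interior. By Rellich's theorem it is compact from $\calD_\gamma$ to $x^\gamma L^2$. The estimate
\[
\|u\|_{\calD_\gamma}\le C\bigl(\|Lu\|_{x^\gamma L^2}+\|R_bu\|_{x^\gamma L^2}\bigr)
\]
shows that $L$ has finite dimensional kernel and closed range.

Since $C_c^\infty$ is dense in $\calD_\gamma$, the annihilator of the range is the kernel of $L^*$ in $x^{-\gamma}L^2$. This has finite dimension as well, because $\Sigma(L^*)=-\Sigma(L)$. So $L$ is Fredholm.

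Choose $\varphi_i$ and $\psi_j$ in $C_c^\infty$ dual to the bases $u_i$ and $u_j^*$. Put $R_r=\sum_j\psi_j\langle\cdot,u_j^*\rangle$. Let $Qf$ be the solution of $Lu=(1-R_r)f$ which is orthogonal to all $\varphi_i$. This gives the two identities. Finally,
\[
Q-Q_b=R_bQ-Q_bR_r ,
\]
and $Q_b\psi_j\in x^{\gamma+\delta}L^2$ by Proposition \ref{prop:b}c). \qed

\section{Proofs of the Fredholm and regularity theorems}\label{sec:proofs}

\subsection{General cusp metrics}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The Fredholm property at non-critical weights is contained in Theorem \ref{thm:param}. It follows that the kernel has finite dimension at every weight.

Let $\gamma\in\Sigma(L)$. Choose $v=x^sv_0\ne0$, with $v_0$ independent of $t$, $L_Vv=0$ and $\Re s=\gamma$. Put $u_n=I(\varphi(t/n)v)$, where $0\ne\varphi\in C_c^\infty(1,2)$. By \eqref{eq:right}, for large $n$,
\[
\|u_n\|_{\gamma,0}\ge c\,n^{1/2},\qquad\|Lu_n\|_{\gamma,0}\le C\,n^{-1/2}.
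\]
The normalised $u_n$ tend weakly to zero, so their distance from the finite dimensional kernel stays bounded below. Hence the range is not closed.

We turn to regularity. By Lemma \ref{lem:formal} we may subtract a polyhomogeneous section from $u$, lowering $\gamma$ if necessary, and assume that $Lu\in\Cdot$. We may also assume that $\gamma$ is not critical. Choose $\delta\in[\kappa/2,\kappa]$ with $\gamma+\delta$ not critical. By Proposition \ref{prop:b}c),
\[
Q_bLu\in\chi J\calN(\gamma,\gamma+\delta)+x^{\gamma+\delta}L^2 .
\]
So Proposition \ref{prop:lead} and Lemma \ref{lem:formal} give $v\in\calN(\gamma,\gamma+\delta)$ such that
\[
u-\tilde v\in x^{\gamma+\epsilon_0}L^2,\qquad L(u-\tilde v)\in\Cdot,\qquad\epsilon_0=\kappa/(4m^2).
\]
The gain $\epsilon_0$ does not depend on $\gamma$. We repeat the argument for $u-\tilde v$ at a non-critical weight in $[\gamma+\epsilon_0/2,\gamma+\epsilon_0]$, and so on. This yields $v_s\in\calN_s$ and a polyhomogeneous asymptotic sum $\tilde u\sim\sum_s\tilde v_s$, such that $z=u-\tilde u$ lies in every $x^\beta L^2$ and $Lz\in\Cdot$.

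It remains to estimate the derivatives of $z$. On the slab $|t-n|\le2$, the coefficients of $L$ and their derivatives are bounded by multiples of $e^{a_rn}$. The symbol of $L$ is bounded below by $c|\xi|$, uniformly in $n$. Freezing the coefficients on balls of radius $e^{-(a_r+1)n}$ gives
\[
\|z\|_{H^k(|t-n|\le1)}\le C_ke^{c_kn}\bigl(\|Lz\|_{H^{k-1}(|t-n|\le2)}+\|z\|_{L^2(|t-n|\le2)}\bigr),
\]
with constants independent of $n$. The norms on the right decay faster than any exponential in $n$. So $z\in\Cdot$, and
\begin{equation}\label{eq:exp}
u\sim\sum_s\tilde v_s .
\end{equation}
The leading terms of this sum are the non-zero $Jv_s$ with least $\Re s$. As $J$ is injective, $u$ determines the $v_s$. Moreover, for any $\beta$, we have $u\in x^\beta L^2$ exactly when $v_s=0$ for all $\Re s\le\beta$. This proves (2).

For the index, put $\calS_\gamma=\{u\in x^\gamma L^2:Lu\in\Cdot\}$. The space $\Cdot$ is dense in $x^\gamma L^2$. So at a non-critical weight, $L:\calS_\gamma\to\Cdot$ has the same kernel and cokernel as the Fredholm operator $L$. By \eqref{eq:exp} and Lemma \ref{lem:formal}, $\calS_\gamma/\calS_{\gamma'}\cong\calN(\gamma,\gamma')$. The index formula follows.
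\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We first show that
\begin{equation}\label{eq:dom2}
\calD_\gamma(P)=\{u\in\calD_\gamma:\ L_1u\in\calD_\gamma\}.
\end{equation}
Let $u\in\calD_\gamma(P)$, so that $u\in H^2_{\rm loc}$. Put $\theta=x^{-\gamma}(1-\chi(t-n))$, which satisfies $|d\theta|\le Cx^{-\gamma}$ uniformly in $n$. Then
\[
\langle Pu,\theta^2u\rangle=\|\theta L_1u\|^2+\bigl\langle\theta L_1u,\ (2[D_M,\theta]+\theta(A_2^*-A_1))u\bigr\rangle .
\]
So $\|\theta L_1u\|\le C\|u\|_{\calD_\gamma(P)}$. Letting $n\to\infty$ proves \eqref{eq:dom2}. The regularity statement now follows by lowering $\gamma$ until $Pu\in x^\gamma L^2$, and applying Theorem \ref{Thm1} first to $L_1u$ and then to $u$.

Suppose that $\gamma$ is critical for neither factor. As $\calD_\gamma$ is dense in $x^\gamma L^2$, the map $L_1:\calD_\gamma(P)\to\calD_\gamma$ has the same kernel and cokernel as $L_1:\calD_\gamma\to x^\gamma L^2$. So $P$ is a product of two Fredholm operators, and the indices add.

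Conversely, let $P$ be Fredholm. Then $\ran L_2$ has finite codimension, hence is closed, and so $\gamma\notin\Sigma(L_2)$. Since $\ker L_2$ has finite dimension, $\ran L_1\cap\calD_\gamma$ has finite codimension in $\calD_\gamma$. The operator $x^{-\gamma}L_1x^\gamma$ is a bounded perturbation of a self-adjoint one, so $L_1+i\tau$ is surjective for large $\tau$. Thus $x^\gamma L^2=\ran L_1+\calD_\gamma$. It follows that $\ran L_1$ has finite codimension, and so $\gamma\notin\Sigma(L_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
For imaginary $s$, the operator $D_V(s)$ is the sum of the differential
\[
d_V(s)=\frakd-(s+W-\rho)\,dt\wedge
\]
and its adjoint. So its kernel is isomorphic to the cohomology of $d_V(s)$. This complex splits by weights. If $s+w-\rho\ne0$, the summand of weight $w$ is contracted by a multiple of the interior product with $\partial_t$. Otherwise $s=0$ and $w=\rho$, and the summand consists of two copies of the weight $\rho$ part of $\frakd$. This proves the first claim.

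Under the orthogonality assumption, $W$ is self-adjoint for $G_0$, and the adjoint of $dt\wedge$ is the interior product with $\partial_t$. These three operators commute with $\iota_0$, $q$ and $q'$, hence with $J$. So the same adjointness relations hold over $V$. Now $\frakd$ commutes with $W$ and anticommutes with $dt\wedge$ and its adjoint. Therefore
\[
D_V^2=(\partial_t-W+\rho)(-\partial_t-W+\rho)+\frakd\frakd^*+\frakd^*\frakd=-\partial_t^2+\square .
\]
Thus $D_V(s)^2=\square-s^2$, which gives $\Sigma(D_M)$. By Theorem \ref{Thm2}, the operator $\Delta_M-\lambda^2=(D_M-\lambda)(D_M+\lambda)$ fails to be Fredholm on $L^2$ exactly when $\square+\tau^2-\lambda^2$ has a kernel for some real $\tau$. This gives the essential spectrum.
\end{proof}

\subsection{Split Sobolev spaces}\label{sec:split}
We now work in the setting of Theorem \ref{Thm4}, with base coordinates $y$ and fibre coordinates $z$. The space $H^k_\phi$ is defined by the vector fields $x^a\partial_t$, $x^a\partial_y$ and $\partial_z$. Thus $x^aH^1_b\subset x^aH^1_\phi\subset H^1_b$. The space $X^k=x^{ak}H^k_\spl$ consists of the sections in $H^k_{\rm loc}$ for which, near the boundary,
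\[
\Pi u\in H^k_b,\qquad \Pi^\perp u\in x^{ak}H^k_\phi .
\]
We use elliptic regularity in the small $\phi$-calculus \cite{GH1}: if $u\in x^\beta L^2$ and $x^aD_Mu\in x^\beta H^k_\phi$, then $u\in x^\beta H^{k+1}_\phi$, with the corresponding estimate.

Over $U$ we have the decomposition (see \cite{HHM,GH2})
\[
D_M=x^{-a}D_F+D_H+x^a\mathbf R .
\]
Here $\mathbf R$ is a bundle map. The operator $D_H$ is the sum of $D_B$ and of $dt\wedge(\partial_t-W+\rho)$ and its adjoint. The last two terms commute with $\Pi$, and $D_V=\Pi D_H\Pi$.

The operator $D_F$ anticommutes with Clifford multiplication by covectors pulled back from $V$. So $K=\Pi^\perp D_B\Pi$ is $C^\infty(V)$-linear, and it is a smooth family of smoothing operators on the fibres. Since $D_B$ is symmetric, $K=0$ if and only if $[D_B,\Pi]=0$. We also note that
\begin{equation}\label{eq:PiD}
\Pi D_Mu=D_V\Pi u+(K^*+x^a\Pi\mathbf R)u .
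\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm4}]
By interior regularity we need only consider sections supported where $\chi=1$.

For the first identity we may take $\gamma=0$. The inclusion $X^1\subset\calD_0$ is clear. For the converse it suffices to estimate $u\in C_c^\infty$. Let $T$ be the anticommutator of $x^{-a}D_F$ and $D_H$. Its second order terms cancel, and it commutes with functions on $V$. So it is $x^{-a}$ times a smooth family of symmetric first order operators on the fibres. Moreover $\Pi T\Pi=0$. Ellipticity of $D_F$ now gives
\[
|\langle Tu,u\rangle|\le C\|u\|\,\|x^{-a}D_Fu\| .
\]
Expanding $\|(x^{-a}D_F+D_H)u\|^2$, we obtain
\[
\|x^{-a}\Pi^\perp u\|\le C\|x^{-a}D_Fu\|\le C\|u\|_{\calD_0}.
\]
By \eqref{eq:PiD} and the ellipticity of $D_V$, also $\|\Pi u\|_1\le C\|u\|_{\calD_0}$. Hence the norms of $\Pi^\perp u$ and $x^aD_M\Pi^\perp u$ in $x^aL^2$ are at most $C\|u\|_{\calD_0}$. By $\phi$-elliptic regularity, so is the norm of $\Pi^\perp u$ in $x^aH^1_\phi$. Thus $\calD_\gamma=x^\gamma X^1$.

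Put $\Theta=1-\chi x^aD_F^{-1}K$. It is the identity on $\ker\Pi$, and its inverse is $1+\chi x^aD_F^{-1}K$. Let $v=\Pi v\in x^\gamma H^2_b$. In $D_M\Theta v$, the correction cancels the term $Kv$ of $D_Hv$, so that
\[
D_M\Theta v\in D_Vv+x^{\gamma+a}H^1_b\subset x^\gamma X^1 .
\]
Also, $D_M$ maps $x^{\gamma+2a}H^2_\phi$ into $x^{\gamma+a}H^1_\phi\subset x^\gamma X^1$. Hence $\Theta x^\gamma X^2\subset\calD_\gamma(\Delta_M)$.

Conversely, let $u\in\calD_\gamma(\Delta_M)$. By \eqref{eq:dom2}, both $u$ and $D_Mu$ lie in $x^\gamma X^1\subset x^\gamma H^1_b$. So \eqref{eq:PiD} gives $\Pi u\in x^\gamma H^2_b$. After subtracting $\Theta\Pi u$ we may assume that $\Pi u=0$. Then $u\in x^{\gamma+a}H^1_\phi$. The same space contains $\Pi D_Mu$, by \eqref{eq:PiD}, and it contains $\Pi^\perp D_Mu$. Therefore $u\in\calD_{\gamma+a}$, and so $u=\Pi^\perp u\in x^{\gamma+2a}L^2$. Since $x^aD_Mu\in x^{\gamma+2a}H^1_\phi$, we conclude that $u\in x^{\gamma+2a}H^2_\phi$. This proves the second identity.

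Finally, if $K=0$ then $\Theta=1$. Suppose conversely that $\Delta_M$ maps $x^\gamma X^2$ into $x^\gamma L^2$. Then $\Theta^{-1}$ preserves $x^\gamma X^2$. Apply this to $v=\chi x^{\gamma+a/2}v_0$, where $v_0$ is smooth, fibre harmonic and independent of $t$. We get $\chi^2x^{\gamma+3a/2}D_F^{-1}Kv_0\in x^{\gamma+2a}L^2$, which forces $Kv_0=0$.
\end{proof}

The correction is needed already for $Y=S^1_y\times S^1_z$ with $g_1=e^{2\psi(y,z)}dz^2$ and $\partial_y\partial_z\psi\not\equiv0$. There $e^\psi dz$ is fibre harmonic, while $D_B(e^\psi dz)=(\partial_y\psi)\,dy\wedge e^\psi dz$ is not.

\end{document}
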